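\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage[hidelinks]{hyperref}

\definecolor{definitionblue}{rgb}{0.00,0.20,0.70}
\newcommand{\defin}[1]{\textcolor{definitionblue}{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\osc}{osc}

\title[Real-rooted descent polynomials and cycle type]{Real-rooted descent
  polynomials for permutations with restricted cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  P.~Alexandersson recently proved that derangements have a real-rooted
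  descent polynomial.  We extend this theorem in two directions.  First, for
  all \(n>r\geq1\), the permutations of \([n]\) with no cycle of length at
  most \(r\) have a real-rooted descent polynomial, and its zeros are simple
  with two explicit exceptions.  This includes the \(n\)-cycles.  Second, for
  large \(n\), real-rootedness holds for every conjugation-invariant set
  that contains the \(n\)-cycles, and for every conjugacy class with at most
  \(n^{1/7}\) cycles.  In the former case we can also allow weights as large
  as \(y^{\cyc(\pi)}\) for any fixed \(y<4/3\).  The constant \(4/3\) is best
  possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Restricting the cycle type of a permutation can change its descent
distribution considerably.  On the whole symmetric group the descent
polynomial is real-rooted, by a theorem of G.~Frobenius~\cite{Frobenius}.  On
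involutions it need not even be log-concave, as M.~Barnabei, F.~Bonetti, and
M.~Silimbani showed~\cite{BBS}.  We ask which conjugation-invariant sets
behave like the whole group.

S.~Fu, Z.~Lin, and J.~Zeng conjectured that the derangements are such a set
\cite[Conjecture~5.2]{FLZ}, and P.~Alexandersson proved their conjecture
\cite[Theorem~2.1]{Alexandersson}.  His proof rests on a first-order
recurrence that is special to derangements.  For general cycle types,
I.~M.~Gessel and C.~Reutenauer found the generating function~\cite{GR}.
Asymptotic normality on conjugacy classes was established by
J.~Fulman~\cite{Fulman} for classes with long cycles and by G.~B.~Kim and
S.~Lee~\cite{KimLee} in general.  We are not aware of a previous
real-rootedness theorem even for the class of \(n\)-cycles.

Our first result holds in every size.  Let \(D_{n,r}(t)\) be the descent
polynomial of the permutations of \([n]\) whose cycles all have length greater
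than \(r\).  The case \(r=1\) gives the derangements, and the case \(r=n-1\)
gives the \(n\)-cycles.  Theorem~\ref{thm:short} shows that every
\(D_{n,r}\) is real-rooted, and that the only multiple zeros are the two
visible in Table~\ref{tab:initial}.  For \(r=1\), this gives a new proof of
Alexandersson's theorem and adds the simplicity of the zeros.
Corollary~\ref{cor:prescribed} extends real-rootedness to permutations with a
given number of fixed points, and to all conjugacy classes in which no cycle
length other than \(1\) is repeated.

\begin{table}[ht]
  \centering
  \footnotesize
  \begin{tabular}{@{}clll@{}}
    \toprule
    \(n\) & \(r=1\) & \(r=2\) & \(3\leq r<n\)\\
    \midrule
    2 & \(t\) & & \\
    3 & \(2t\) & \(2t\) & \\
    4 & \(t(2+t)^2\) & \(3t(1+t)\) & \(3t(1+t)\)\\
    5 & \(4t(2+6t+3t^2)\) & \(6t(1+t)^2\) & \(6t(1+t)^2\)\\
    6 & \(t(16+104t+120t^2+24t^3+t^4)\) & \(4t(1+t)(3+14t+3t^2)\)
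      & \(t(9+53t+47t^2+11t^3)\)\\
    \bottomrule
  \end{tabular}
  \caption{The polynomials \(D_{n,r}(t)\) for \(n\leq6\).}
  \label{tab:initial}
\end{table}

Our second result shows that, for large \(n\), the particular restriction
hardly matters.  By Theorem~\ref{thm:general}, \emph{every}
conjugation-invariant set containing the \(n\)-cycles then has a real-rooted
descent polynomial.  So does every conjugacy class with at most \(n^{1/7}\)
cycles.  The theorem allows weights, and its growth condition on the weights
is optimal: Theorem~\ref{thm:fix} shows that, for \(y\geq0\), the polynomial
\(\sum_\pi y^{\fix(\pi)}t^{\des(\pi)}\) is eventually real-rooted if and only
if \(y<4/3\).  The restriction to large \(n\) cannot be removed, since the
statement about sets fails for \(n=13\).  We do not determine the exact
threshold, and we do not claim that the exponent \(1/7\) is optimal.

The first proof uses a differential operator on \([-1,1]\), analogous to the
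one in Alexandersson's work on zig-zag polynomials
\cite[Section~7]{Alexandersson}.  We show that this operator at least doubles
the size of an oscillation, so that small perturbations can be absorbed one at
a time.  H.~Tang and L.~L.~Liu used a propagation argument of the same type,
for the zeros of \(P\pm1\), in their study of \(w\)-polynomials of cycle
graphs~\cite{TangLiu}.  The second proof locates sign changes by a dominant
term near the ends of the negative axis and by a dominant pair of poles in the
middle.  E.~Torres used this division into three regions for the numerators of
\(\sum_k(k+\gamma)^NR(k)t^k\), with \(R\) fixed and \(N\to\infty\)
\cite[Theorem~7.1]{Torres}.  The pole expansion also underlies S.~L.~Sobolev's
asymptotics for Eulerian zeros~\cite{Sobolev}.  Our estimates have to be
uniform over all class functions in question.

Section~\ref{sec:necklace} collects the enumerative formulas.
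Sections~\ref{sec:short} and~\ref{sec:general} prove the two main theorems,
and Section~\ref{sec:sharp} discusses their hypotheses.

\section{Cycle types and necklace polynomials}
\label{sec:necklace}

For \(\pi\in\mathfrak S_n\), we write \(\des(\pi)\) for the number of
\(i<n\) with \(\pi_i>\pi_{i+1}\).  We write \(\cyc(\pi)\) and \(\fix(\pi)\)
for the numbers of cycles and fixed points.  A partition \(\lambda\) has
\(\ell(\lambda)\) parts, of which \(m_i\) are equal to \(i\), and
\(z_\lambda\coloneqq\prod_i i^{m_i}m_i!\).

Let \(p(k)\) be a real polynomial of degree at most \(n\) with \(p(0)=0\).
Then
\[
  F_p(t)\coloneqq\sum_{k\geq1}p(k)t^k=\frac{tA(t)}{(1-t)^{n+1}}
\]
for a polynomial \(A\) of degree at most \(n-1\), which we call the
\defin{numerator} of \(p\).  We regard \(F_p\) as a rational function.  With
\(p^*(k)\coloneqq(-1)^np(-k)\), the reciprocity theorem for rational series
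\cite[Proposition~4.2.3]{Stanley} reads
\begin{equation}
  F_{p^*}(t)=(-1)^{n+1}F_p(1/t)=\frac{t^nA(1/t)}{(1-t)^{n+1}}.
  \label{eq:reciprocity}
\end{equation}
In particular, \(A(0)=p(1)\) and \([t^{n-1}]A=p^*(1)\).

The \defin{necklace polynomials} are
\[
  M_i(k)\coloneqq\frac1i\sum_{h\mid i}\mu(i/h)k^h.
\]
They satisfy \(\sum_{i\mid m}iM_i(k)=k^m\), or equivalently
\(\prod_{i\geq1}(1-x^i)^{-M_i(k)}=(1-kx)^{-1}\).  The definition also gives
\begin{equation}
  M_i(-k)=
  \begin{cases}
    -M_i(k),& i\text{ odd},\\
    M_i(k)+M_{i/2}(k),& i\equiv2\pmod4,\\
    M_i(k),& i\equiv0\pmod4.
  \end{cases}
  \label{eq:negative}
\end{equation}
Since \(M_i(1)=0\) for \(i\geq2\), it follows that \(k^3-k\) divides \(M_i\)
for \(i\geq3\).

We use the following consequence of the Gessel--Reutenauer theorem~\cite{GR};
see also \cite{DMP} and \cite[Theorem~1]{Fulman}.  The descent polynomial
\(\sum_\pi t^{\des(\pi)}\) of the conjugacy class of type \(\lambda\vdash n\)
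is the numerator of
\begin{equation}
  p_\lambda(k)\coloneqq\prod_{i\geq1}\binom{M_i(k)+m_i-1}{m_i}.
  \label{eq:GR}
\end{equation}
This polynomial has degree \(n\) and leading coefficient \(1/z_\lambda\).

\section{Permutations without short cycles}
\label{sec:short}

Let \(\mathfrak D_{n,r}\) be the set of permutations in \(\mathfrak S_n\) with
no cycle of length at most \(r\), and put
\[
  D_{n,r}(t)\coloneqq\sum_{\pi\in\mathfrak D_{n,r}}t^{\des(\pi)}.
\]

\begin{theorem}
  \label{thm:short}
  For all \(n>r\geq1\), every zero of \(D_{n,r}(t)\) is real and
  nonpositive.  The zeros are simple, except in the cases
  \[
    D_{4,1}(t)=t(2+t)^2
    \qquad\text{and}\qquad
    D_{5,r}(t)=6t(1+t)^2\quad(2\leq r\leq4).
  \]
\end{theorem}

By \eqref{eq:GR}, \(D_{n,r}\) is the numerator of the polynomial \(p_{n,r}\)
defined by
\begin{equation}
  \sum_{n\geq0}p_{n,r}(k)x^n=\prod_{i>r}(1-x^i)^{-M_i(k)}.
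  \label{eq:shortGF}
\end{equation}
This gives Table~\ref{tab:initial}, and the table settles \(n\leq6\).  Indeed,
\(D_{6,1}/t\) alternates in sign at \(0,-\frac12,-2,-10,-\infty\), and
\(D_{6,3}/t\) alternates in sign at \(0,-1,-2,-\infty\).  The other entries
factor into polynomials of degree at most two.  From now on we take
\(n\geq7\).

\subsection{Interval form}
\label{sec:interval}

Put \(b(k)\coloneqq k^3-k\) and \(t=(z-1)/(z+1)\), so that \(t<0\) corresponds
to \(-1<z<1\).  Then
\[
  F_b=\frac{6t^2}{(1-t)^4}=\frac38(1-z^2)^2,
  \qquad
  t\frac{d}{dt}=\frac{z^2-1}{2}\frac{d}{dz}.
\]
If \(p\) has numerator \(A\), we define
\[
  R_p(z)\coloneqq\frac{F_p}{F_b}=\frac{A(t)}{6t(1-t)^{n-3}}.
\]
Multiplication by \(k\) acts on \(F_p\) as \(t\,d/dt\).  Hence
\[
  R_{kp}=\Lambda R_p,
  \qquad\text{where}\quad
  \Lambda R\coloneqq\tfrac12(z^2-1)R'+2zR.
\]
We have \(R_b=1\), \(R_{k(k+1)/2}=-1/(3(1-z))\), and
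\(R_{k(k-1)/2}=1/(3(1+z))\).  Dividing \(p\) by \(b\) therefore gives
\begin{equation}
  R_p(z)=P(z)-\frac{p(1)}{3(1-z)}+\frac{p(-1)}{3(1+z)},
  \qquad \deg P\leq d\coloneqq n-3,
  \label{eq:poles}
\end{equation}
for a polynomial \(P\).

Let \(\mathcal V_n\) be the set of real polynomials \(p\) of degree at most
\(n\) with \(p(0)=0\), \(p(1)\geq0\), and \((-1)^np(-1)\geq0\).  It contains
every \(p_{n,r}\), and \(k\mathcal V_n\subseteq\mathcal V_{n+1}\).  For
\(p\in\mathcal V_n\), set \(\varepsilon_\pm=1\) if \(R_p\) has a pole at
\(\pm1\), and \(\varepsilon_\pm=0\) otherwise.  By \eqref{eq:poles},
\begin{equation}
  R_p\to-\infty\text{ at }1\text{ if }\varepsilon_+=1,
  \qquad
  (-1)^dR_p\to-\infty\text{ at }-1\text{ if }\varepsilon_-=1,
  \label{eq:poleSigns}
\end{equation}
with limits taken inside the interval.  We define the \defin{oscillation} of
\(p\) by
\[
  \osc_n(p)\coloneqq
  \sup_{1>z_0>z_1>\dotsb>z_d>-1}\ \min_{0\leq i\leq d}(-1)^iR_p(z_i).
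\]
By continuity, an endpoint that is not a pole may be used as one of the
\(z_i\).  If \(b\) divides \(u\) and \(\deg u\leq n\), then
\(p+u\in\mathcal V_n\) and
\begin{equation}
  \osc_n(p+u)\geq\osc_n(p)-\max_{[-1,1]}|R_u|.
  \label{eq:perturb}
\end{equation}

\begin{lemma}
  \label{lem:zeros}
  If \(p\in\mathcal V_n\) and \(\osc_n(p)>0\), then all zeros of the
  numerator \(A\) of \(p\) are real, simple, and nonpositive.
\end{lemma}

\begin{proof}
  The sign changes of \(R_p\), together with \eqref{eq:poleSigns}, give
  \(d+\varepsilon_++\varepsilon_-\) distinct negative zeros of \(A\).  If
  \(\varepsilon_+=0\), then also \(A(0)=0\).  We have thus found
  \(n-2+\varepsilon_-\) distinct zeros, while
  \(\deg A\leq n-2+\varepsilon_-\).
\end{proof}

\subsection{The doubling lemma}
\label{sec:doubling}

The next proof starts from a reversed form of the Bernstein--Szeg\H{o}
inequality.  We obtain it by the classical method of counting intersections
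with a sinusoid; compare~\cite{DuffinSchaeffer}.

\begin{lemma}
  \label{lem:doubling}
  If \(n\geq7\), \(p\in\mathcal V_n\), and \(\osc_n(p)>0\), then
  \[
    \osc_{n+1}(kp)\geq2\osc_n(p).
  \]
\end{lemma}

\begin{proof}
  Write \(R=R_p\) and \(d=n-3\geq4\).  By scaling, it suffices to assume that
  \((-1)^iR(z_i)>1\) for some \(1>z_0>\dotsb>z_d>-1\), and to prove that
  \(\osc_{n+1}(kp)\geq2\).  Put
  \(W=(1-z)^{\varepsilon_+}(1+z)^{\varepsilon_-}\) and
  \(d'=d+\varepsilon_++\varepsilon_-\).  Then \(WR\) is a polynomial of degree
  at most \(d'\).

  We first show that
  \begin{equation}
    R(z)^2+\frac{1-z^2}{d^2}R'(z)^2\geq1
    \qquad(-1<z<1).
    \label{eq:bernstein}
  \end{equation}
  Suppose that this fails at \(z=\cos\phi_0\), and let
  \(S(\phi)=R(\cos\phi)\).  The function
  \[
    C(\phi)=S(\phi_0)\cos\bigl(d(\phi-\phi_0)\bigr)
      +\frac{S'(\phi_0)}{d}\sin\bigl(d(\phi-\phi_0)\bigr)
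  \]
  then satisfies \(|C|<1\).  The trigonometric polynomial
  \(W(\cos\phi)(S(\phi)-C(\phi))\) has degree at most \(d'\) and a multiple
  zero at \(\phi_0\).  Its sign at \(\pm\arccos z_i\) is \((-1)^i\).  By
  \eqref{eq:poleSigns}, it is negative at \(0\) if \(\varepsilon_+=1\), and it
  has sign \((-1)^{d+1}\) at \(\pi\) if \(\varepsilon_-=1\).  It therefore has
  \(2d'\) distinct zeros in a period, which leaves no room for a multiple
  zero.  This proves \eqref{eq:bernstein}.

  Set \(z_{-1}=1\) and \(z_{d+1}=-1\).  For each \(0\leq i\leq d+1\), we find
  a point of \((z_i,z_{i-1})\) at which \((-1)^i\Lambda R\geq2\).

  Suppose first that \(1\leq i\leq d\), or that the interval ends at a pole.
  The function \(Q=(-1)^{i-1}R\) is less than \(-1\) near the left end and
  greater than \(1\) near the right end.  Let \(z\) be the last zero of
  \(Q(z)+z\) in the interval.  Then \(Q'(z)\geq-1\), whereas
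  \eqref{eq:bernstein} gives \(|Q'(z)|\geq d\).  Thus \(Q'(z)\geq d\geq4\),
  and
  \[
    (-1)^i\Lambda R(z)=\tfrac12(1-z^2)Q'(z)-2zQ(z)
    \geq2(1-z^2)+2z^2=2.
  \]

  Next suppose that \(i=0\) and \(\varepsilon_+=0\).  The polynomial
  \(W(R-1)\) has \(d'\) zeros in \((-1,z_0)\), and hence none in \([z_0,1]\).
  It follows that \(R(1)>1\).  Since \(\Lambda R(1)=2R(1)\), any point
  sufficiently close to \(1\) will do.  Similarly, if \(i=d+1\) and
  \(\varepsilon_-=0\), then \((-1)^dR(-1)>1\), and we use
  \(\Lambda R(-1)=-2R(-1)\).  This completes the proof.
\end{proof}

\subsection{The case of derangements}
\label{sec:derangements}

For \(r=1\), the series \eqref{eq:shortGF} is \((1-x)^k/(1-kx)\), so
\(p_{n,1}=kp_{n-1,1}+(-1)^n\binom kn\).  Two steps of this recurrence give
\[
  p_{n+2,1}=k^2p_{n,1}+(-1)^{n+1}(n+1)\binom{k+1}{n+2}.
\]
The polynomial \(u=\binom{k+1}{n+2}\) is divisible by \(b\), and
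\(R_u=\frac16\bigl(\frac{z-1}{2}\bigr)^{n-1}\).  Lemma~\ref{lem:doubling} and
\eqref{eq:perturb} show that
\begin{equation}
  \osc_{n+2}(p_{n+2,1})\geq4\osc_n(p_{n,1})-\frac{n+1}{6}
  \label{eq:derangementStep}
\end{equation}
whenever \(n\geq7\) and \(\osc_n(p_{n,1})>0\).  The initial cases are
\begin{align*}
  D_{7,1}&=32t+392t^2+896t^3+480t^4+54t^5,\\
  D_{8,1}&=64t+1368t^2+5544t^3+5984t^4+1764t^5+108t^6+t^7.
\end{align*}
To two decimals, \(D_{n,1}(t)/(6t(1-t)^{n-3})\) takes the following values.
\[
  \begin{array}{c|ccccc}
    t&0&-\frac14&-1&-4&-\infty\\ \hline
    n=7&5.33&-1.18&1.15&-1.09&9.00
  \end{array}
\]
\[
  \begin{array}{c|cccccc}
    t&0&-\frac18&-\frac12&-2&-6&-30\\ \hline
    n=8&10.67&-2.93&2.74&-2.43&3.89&-3.63
  \end{array}
\]
Thus \(\osc_n(p_{n,1})\geq n/8\) for \(n=7,8\), and
\eqref{eq:derangementStep} extends this inequality to all \(n\geq7\).
Lemma~\ref{lem:zeros} proves Theorem~\ref{thm:short} for \(r=1\).

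\subsection{A coefficient criterion}
\label{sec:criterion}

Put \(P_j\coloneqq\Lambda^j1=R_{k^jb}\).  We have
\begin{gather*}
  P_1=2z,\qquad P_2=5z^2-1,\qquad P_3=15z^3-7z,\qquad
  P_4=\tfrac12(105z^4-80z^2+7),\\
  P_5=210z^5-225z^3+47z,\qquad
  P_6=\tfrac12(1890z^6-2625z^4+910z^2-47).
\end{gather*}

\begin{proposition}
  \label{prop:criterion}
  Let \(d\geq6\), and let
  \(q=k^d+\gamma_2k^{d-2}+\gamma_3k^{d-3}+\dotsb+\gamma_d\) be a real
  polynomial with
  \[
    |\gamma_2|\leq1,
    \qquad
    \sum_{j=3}^d|\gamma_j|2^{-j}\leq\frac3{10}.
  \]
  Then \(\osc_{d+3}(bq)>0\).
\end{proposition}

\begin{proof}
  Put \(q_i=k^i+\sum_{j=2}^i\gamma_jk^{i-j}\), so that
  \(q_i=kq_{i-1}+\gamma_i\) and \(q_d=q\).  To two decimals, we have
  \[
    \begin{array}{c|cccc}
      z&0&\pm\frac12&\pm\frac56&\pm1\\ \hline
      P_6&-23.50&22.98&-24.01&64.00\\
      P_4&3.50&-3.22&1.04&16.00
    \end{array}
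  \]
  Hence \(P_6+\gamma_2P_4\) alternates in sign at these seven points, with
  absolute value greater than \(19.7\).  Moreover, \(|P_j|\leq2^j\) on
  \([-1,1]\) for \(j\leq3\).  This proves the case \(i=6\) of
  \[
    2^{6-i}\osc_{i+3}(bq_i)\geq19.7-64\sum_{j=3}^i|\gamma_j|2^{-j}.
  \]
  The right side is at least \(0.5\) for every \(i\leq d\).  The remaining
  cases therefore follow by induction from Lemma~\ref{lem:doubling} and
  \eqref{eq:perturb}.
\end{proof}

\subsection{The case \texorpdfstring{\(r\geq2\)}{r at least 2}}
\label{sec:rTwo}

Fix \(r\geq2\).  For \(m>r\), define the polynomial \(E_m\) by
\[
  k^m\bigl(1-E_m(1/k)\bigr)
  =\sum_{\substack{i\mid m\\i>r}}iM_i(k)
  =k^m-\sum_{\substack{i\mid m\\i\leq r}}iM_i(k).
\]
The middle sum is divisible by \(b\), so
\(G_m(v)\coloneqq(1-E_m(v))/(1-v^2)\) is a polynomial.  The logarithm of
\eqref{eq:shortGF} is \(\sum_{m>r}k^m(1-E_m(1/k))x^m/m\).

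Put \(Z_n=|\mathfrak D_{n,r}|/n!\), with \(Z_0=1\).  Choose \(\sigma\)
uniformly from \(\mathfrak D_{n,r}\), and let \(m(\sigma)\) be the length of
its cycle through the letter \(1\).  The exponential formula gives
\begin{equation}
  p_{n,r}(k)=Z_n\,b(k)\,k^{n-3}\,\Gamma(1/k),
  \qquad
  \Gamma\coloneqq\mathbb E\bigl[G_{m(\sigma)}V\bigr],
  \qquad
  V\coloneqq\prod_c\bigl(1-E_{|c|}\bigr),
  \label{eq:average}
\end{equation}
where \(c\) runs over the cycles of \(\sigma\) that do not contain \(1\).  We
write \(\Gamma=\sum_j\gamma_jv^j\), and we use the submultiplicative norm
\(\|\sum_jf_jv^j\|\coloneqq\sum_j|f_j|2^{-j}\).

Depending on \(r\), the first polynomials \(E_m\) are as follows.
\[
  \begin{array}{c|c|c}
    m&E_m&\text{bound for }\|E_m\|\\ \hline
    3,\,4&v^2&1/4\\
    5&v^4&1/16\\
    6&v^4\ (r=2),\quad v^3+v^4-v^5\ (r\geq3)&7/32\\
    7&v^6&1/64\\
    8&v^6\ \text{ or }\ v^4&1/16\\
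    9&v^8\ \text{ or }\ v^6&1/64\\
    10&v^8\ \text{ or }\ v^5+v^8-v^9&19/512\\
    11&v^{10}&1/1024
  \end{array}
\]
For \(m\geq12\), the polynomial \(E_m\) is divisible by \(v^6\), and
\begin{equation}
  2^m\|E_m\|\leq\sum_{\substack{i\mid m\\i<m}}\sum_{h\mid i}2^h
  \leq2^{m/2+1}.
  \label{eq:largeParts}
\end{equation}
Indeed, the double sum equals \(118,2,138,46\) for \(m=12,13,14,15\).  For
\(m\geq16\), we use \(\sum_{h\mid i}2^h\leq\frac32\,2^i\) to bound it by
\(\frac32(2^{m/2}+2^{m/3+1})\leq2^{m/2+1}\).

It follows that, for every \(m>r\),
\begin{equation}
  G_m=1+\delta_mv^2+H_m,
  \qquad
  \delta_m\in\{0,1\},\quad v^3\mid H_m,\quad\|H_m\|\leq\tfrac18.
  \label{eq:firstCycle}
\end{equation}
If \(E_m\) is an even power of \(v\), then \(\|H_m\|\leq1/12\).  The two other
entries of the table give \(H_6=-v^3\) and \(H_{10}=v^4-v^5+v^6-v^7\).  For
\(m\geq12\), we have \(H_m=(v^4-E_m)/(1-v^2)\), whose norm is at most
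\(\frac43(\frac1{16}+\frac1{32})=\frac18\).

\begin{lemma}
  \label{lem:coefficients}
  We have \(\gamma_0=1\), \(\gamma_1=0\), \(|\gamma_2|\leq1\), and
  \(\sum_{j\geq3}|\gamma_j|2^{-j}\leq3/10\).
\end{lemma}

\begin{proof}
  Let \(\kappa\) be a partition of \(s<n\) with all parts greater than \(r\).
  Consider the sets of cycles of \(\sigma\) that avoid the letter \(1\) and
  whose lengths form \(\kappa\).  Their expected number is
  \begin{equation}
    \binom{n-1}{s}\frac{s!}{z_\kappa}\,\frac{(n-s)!\,Z_{n-s}}{n!\,Z_n}
    =\frac{(n-s)Z_{n-s}}{nZ_n}\,\frac1{z_\kappa}
    \leq\frac1{z_\kappa}.
    \label{eq:poisson}
  \end{equation}
  The inequality holds because \(jZ_j=\sum_{0\leq i<j-r}Z_i\) is nondecreasing
  in \(j\).

  Write \(V=1-Nv^2+V_3\), where \(N\) counts the cycles of length \(3\) or
  \(4\) that avoid \(1\).  Then \(v^3\mid V_3\), and
  \(\mathbb EN\leq\frac13+\frac14\) by \eqref{eq:poisson}.  With
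  \(m=m(\sigma)\), equation~\eqref{eq:firstCycle} gives
  \[
    G_mV=1+(\delta_m-N)v^2+\bigl(V_3+\delta_mv^2(V-1)+H_mV\bigr).
  \]
  The last bracket is divisible by \(v^3\), so the first three assertions
  follow.

  Put \(S=\sum_{m>r}\|E_m\|/m\), and let \(S'\) be the part of this sum with
  \(m\geq5\).  We expand the product \(V\) and apply \eqref{eq:poisson} to each
  term.  This gives
  \[
    \mathbb E\|V-1\|\leq e^S-1,
    \qquad
    \mathbb E\|V_3\|\leq e^S-1-(S-S'),
  \]
  where the second bound omits the terms coming from a single cycle of length
  \(3\) or \(4\).  Consequently,
  \begin{align*}
    \sum_{j\geq3}|\gamma_j|2^{-j}
    &\leq(e^S-1-S+S')+\tfrac14(e^S-1)+\tfrac18e^S\\
    &=\tfrac{11}8e^S-S-\tfrac54+S'.
  \end{align*}
  This bound increases with \(S\) and \(S'\).  The terms \(5\leq m\leq11\)
  contribute less than \(0.065\) to \(S'\).  By \eqref{eq:largeParts}, the
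  terms \(m\geq12\) contribute less than \(0.009\).

  If \(r\geq3\), then \(S'<0.075\) and \(S\leq S'+\frac1{16}<0.14\), so the
  bound is less than \(0.27\).  If \(r=2\), then \(E_6=v^4\), which lowers our
  estimate of \(S'\) by \(5/192\).  Hence \(S'<0.05\) and
  \(S=S'+\frac7{48}<0.2\), so the bound is less than \(0.28\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
  It remains to treat \(r\geq2\) and \(n\geq7\).  For \(n\geq9\),
  equation~\eqref{eq:average}, Lemma~\ref{lem:coefficients}, and
  Proposition~\ref{prop:criterion} give \(\osc_n(p_{n,r})>0\).

  For \(n=7,8\), the possible cycle types are \((7)\), \((4,3)\), \((8)\),
  \((5,3)\), and \((4,4)\).  The polynomial \(\Gamma\) is therefore an average
  of \(1+v^2+v^4\), \(1+v^2\), \(1-v^2\), and \(1-v^4\).  Thus
  \(p_{n,r}=Z_nk^{n-7}bq\), where \(q=k^4+\gamma_2k^2+\gamma_4\) and
  \(|\gamma_2|,|\gamma_4|\leq1\).  At \(z^2=0,\frac13,1\), the polynomial
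  \(P_4\) takes the values \(\frac72,-4,16\), and \(P_2\) takes the values
  \(-1,\frac23,4\).  Hence \(R_{bq}=P_4+\gamma_2P_2+\gamma_4\) has the same
  signs as \(P_4\) at these five points, and \(\osc_7(bq)>0\).
  Lemma~\ref{lem:doubling} gives \(\osc_8(kbq)>0\).

  In all cases, Lemma~\ref{lem:zeros} completes the proof.
\end{proof}

\subsection{Prescribed short cycles}
\label{sec:prescribed}

D.~G.~Wagner proved that if \(F_p\) and \(F_q\) have only real nonpositive
zeros, then so does \(F_{pq}\) \cite[Theorem~0.2]{Wagner}.

\begin{corollary}
  \label{cor:prescribed}
  Let \(r\geq1\), and let \(\nu\) be a partition with parts at most \(r\), in
  which no part other than \(1\) is repeated.  Consider the permutations of
  \([n]\) whose cycles of length at most \(r\) have type exactly \(\nu\).  If
  this set is nonempty, then its descent polynomial is real-rooted.
\end{corollary}

\begin{proof}
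  By \eqref{eq:GR}, the descent polynomial is the numerator of
  \[
    \binom{k+m_1-1}{m_1}\,p_{n-|\nu|,r}(k)\prod_{i\in\nu,\ i\geq2}M_i(k),
  \]
  where \(m_1\) is the multiplicity of \(1\) in \(\nu\).  We omit factors equal
  to \(1\).  The first factor has numerator \(1\), and \(M_i=p_{i,i-1}\).
  Theorem~\ref{thm:short} and Wagner's theorem now apply.
\end{proof}

The choice \(r=1\) prescribes the number of fixed points, and the choice
\(r=n\) gives a single conjugacy class.

\section{General conjugation-invariant sets}
\label{sec:general}

For a class function \(\omega\) on \(\mathfrak S_n\), we define
\[
  A_\omega(t)\coloneqq\sum_{\pi\in\mathfrak S_n}\omega(\pi)t^{\des(\pi)}.
\]

\begin{theorem}
  \label{thm:general}
  For every \(1\leq y<4/3\), there is an \(n_0(y)\) with the following
  property.  Let \(n\geq n_0(y)\), and let \(\omega\) be a class function on
  \(\mathfrak S_n\) with \(0\leq\omega(\pi)\leq y^{\cyc(\pi)}\) for all
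  \(\pi\).  Suppose that one of the following holds.
  \begin{enumerate}
    \item[(a)] We have \(\omega(\pi)\geq1\) for some \(\pi\) with at most
      \(n^{1/7}\) cycles, all of different lengths.
    \item[(b)] The function \(\omega\) is the indicator of a nonempty set of
      permutations, each with at most \(n^{1/7}\) cycles.
  \end{enumerate}
  Then all zeros of \(A_\omega\) are real and simple.
\end{theorem}

Condition~(a) holds for the indicator of any conjugation-invariant set that
contains the \(n\)-cycles.  Examples are the permutations with at most \(j\)
cycles and those with at most \(j\) fixed points, where \(j\geq1\) may depend on
\(n\) arbitrarily.  A uniformly random permutation has about \(\log n\) cycles,
so its conjugacy class satisfies~(b) with probability tending to one.

The polynomial \(A_\omega\) is the numerator of
\(p\coloneqq\sum_\lambda\omega(\lambda)p_\lambda\).  We write
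\[
  p(k)=Zk^n\Bigl(1+\sum_{h=1}^{n-1}c_hk^{-h}\Bigr),
  \qquad
  Z=\sum_\lambda\frac{\omega(\lambda)}{z_\lambda},
\]
and we put
\[
  K\coloneqq n^{2/5},
  \qquad
  B\coloneqq\exp(n^{1/6}),
  \qquad
  J\coloneqq\lfloor\sqrt n/3\rfloor.
\]
Throughout this section \(y\) is fixed and \(n\) is large.  All estimates are
uniform in \(\omega\).

\subsection{Uniform estimates}
\label{sec:estimates}

\begin{lemma}
  \label{lem:estimates}
  We have \(\sum_{h\geq1}|c_h|K^{-h}=o(1)\).  Moreover, each
  \(f\in\{p,p^*\}\) has the following properties at positive integers \(k\).
  \begin{enumerate}
    \item The sequence \(f(k)\) is nondecreasing, and \(0\leq f(1)\leq y^n\).
    \item If \(k\geq2\) and \(f(k)\neq0\), then
      \(B^{-1}k^n\leq f(k)\leq Bk^n\).
    \item Uniformly for \(k\geq K\), we have \(f(k)=(1+o(1))Zk^n\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put \(\widehat M_i(k)=\frac1i\sum_{h\mid i}k^h\), and define
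  \(\widehat p_\lambda\) by \eqref{eq:GR} with \(\widehat M_i\) in place of
  \(M_i\).  The coefficients of \(\widehat p_\lambda\) bound those of
  \(p_\lambda\) in absolute value, and the leading coefficients agree.  The
  ratio \(\widehat p_\lambda(k)/k^n\) is nonincreasing for \(k>0\), and
  \(\widehat M_i(2)\leq(2^i+2^{i/2+1})/i\).  For real \(k\geq2\), we therefore
  have
  \begin{equation}
    \sum_{\lambda\vdash n}\Bigl(\frac32\Bigr)^{\ell(\lambda)}
      \frac{\widehat p_\lambda(k)}{k^n}
    \leq\prod_{i=1}^n\Bigl(1-\frac32\,2^{-i}\Bigr)^{-\widehat M_i(2)}
    =O(n^{3/2}).
    \label{eq:majorant}
  \end{equation}

  We split the partitions at \(L=n^{1/6}\) parts.  For \(k\geq2\),
  \[
    \frac{z_\lambda\widehat p_\lambda(k)}{k^n}
    =\prod_i\prod_{j=0}^{m_i-1}\frac{i(\widehat M_i(k)+j)}{k^i}
    \leq\prod_i\prod_{j=0}^{m_i-1}\Bigl(1+\frac{2+j}{k}\Bigr).
  \]
  Thus the partitions with at most \(L\) parts contribute at most
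  \(\exp(L(L+1)/K)-1=o(1)\) to \(\sum_h|c_h|K^{-h}\).  Since
  \(y<\frac89\cdot\frac32\), equation~\eqref{eq:majorant} shows that the other
  partitions contribute \(O(Z^{-1}(8/9)^Ln^{3/2})\).  Either hypothesis of the
  theorem gives \(Z\geq n^{-n^{1/7}}\), because
  \(z_\lambda\leq n^{\ell(\lambda)}\).  The second contribution is therefore
  also \(o(1)\).  This proves the first assertion, and (3) follows from it.

  The series \(F_p\) and \(F_{p^*}\) have numerators with nonnegative
  coefficients, so \(f\) is nondecreasing.  The values \(p(1)\) and \(p^*(1)\)
  are the weights of the increasing and the decreasing permutation.  This
  proves~(1).

  The upper bound in (2) follows from \eqref{eq:majorant}.  For the lower
  bound, \eqref{eq:negative} gives
  \[
    p_\lambda^*(k)=\prod_{i\text{ odd}}\binom{M_i(k)}{m_i}
      \prod_{i\text{ even}}\binom{M_i(-k)+m_i-1}{m_i},
  \]
  with \(M_i(-k)\geq M_i(k)\) for even \(i\).  For \(k\geq2\), we have
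  \(M_i(k)\geq k^i/(2i)\).  Each nonzero factor of \(p_\lambda(k)\) or
  \(p_\lambda^*(k)\) with \(m_i\geq1\) is at least \((M_i(k)/m_i)^{m_i}\).
  Hence each of these two numbers is either zero or at least
  \(k^n(2n)^{-\ell(\lambda)}\).  Neither is zero when \(\lambda\) has distinct
  parts.  Since \((2n)^{n^{1/7}}\leq B\), the lower bound follows under either
  hypothesis.
\end{proof}

\subsection{Signs near the ends of the negative axis}
\label{sec:ends}

Fix \(\rho\) with \(y/2<\rho<2/3\).  We put \(\tau_2\coloneqq\rho^n\) and
\(\tau_j\coloneqq e^{-n/j}\) for \(3\leq j\leq J\).  We choose
\(\tau_1\in(0,\tau_2)\) sufficiently small, depending on \(\omega\).  Since
\(2/3<e^{-1/3}\), the sequence \(\tau_j\) is increasing.

\begin{lemma}
  \label{lem:ends}
  Let \(f\in\{p,p^*\}\) and \(1\leq j\leq J\).  If \(f(j)\neq0\), then
  \(F_f(-\tau_j)\) has sign \((-1)^j\).
\end{lemma}

\begin{proof}
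  We show that \(f(j)\tau_j^j\) exceeds the sum of all other terms
  \(f(k)\tau_j^k\).  For \(j=1\), this is the choice of \(\tau_1\).  For
  \(j=2\), we use Lemma~\ref{lem:estimates} and \(k/2\leq(3/2)^{k-2}\).  The
  ratio of the other terms to the main term is at most
  \[
    B\Bigl(\frac y{2\rho}\Bigr)^n
    +B^2\sum_{k\geq3}\Bigl(\frac{3\rho}2\Bigr)^{(k-2)n}=o(1).
  \]

  Let \(j\geq3\), and put \(T_k=k^n\tau_j^k\).  The inequality
  \(x-1-\log x\geq(x-1)^2/(2\max(1,x))\), applied at \(x=k/j\), gives
  \[
    T_k\leq\eta^{|k-j|}T_j,
    \qquad
    \eta\coloneqq\exp\Bigl(-\frac{n}{2j(j+1)}\Bigr).
  \]
  Since \(y<2e^{-1/3}\), we also have \(f(1)\tau_j\leq T_2\).

  If \(j\leq2K\), then \(\eta\leq\exp(-n^{1/5}/9)\), and the ratio is
  \(O(B^2\eta)=o(1)\).  If \(2K<j\leq J\), then \(\eta\leq e^{-4}\).  The terms
  with \(k<K\) then contribute \(O(B^2\eta^K)=o(1)\) to the ratio.  By
  Lemma~\ref{lem:estimates}(3), those with \(k\geq K\) contribute at most
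  \((2+o(1))\eta/(1-\eta)<1/10\).
\end{proof}

\subsection{Signs in the central range}
\label{sec:center}

For \(J<j\leq n-J\), we put \(\phi_j\coloneqq j\pi/(n+1)\) and
\(t_j\coloneqq-\exp(-\pi\cot\phi_j)\).

\begin{lemma}
  \label{lem:center}
  For \(J<j\leq n-J\), the number \(F_p(t_j)\) has sign \((-1)^j\).
\end{lemma}

\begin{proof}
  Write \(\phi=\phi_j\) and \(s_\nu=\pi\cot\phi+\nu\pi\mathrm i\).
  Differentiating the partial-fraction expansion of \(1/(e^s-1)\) gives
  \[
    F_{k^m}(t_j)=2\,m!\,\operatorname{Re}\sum_{\nu=1,3,5,\dotsc}s_\nu^{-m-1}
    \qquad(m\geq1).
  \]
  Here \(s_1=\pi e^{\mathrm i\phi}/\sin\phi\) and
  \(|s_\nu/s_1|^2=1+(\nu^2-1)\sin^2\phi\).  The range of \(j\) gives
  \(\sin\phi\geq(1-o(1))\pi/(3\sqrt n)\).  Thus \((n+1)\sin^2\phi\geq1\) and
  \(|s_1|\leq4\sqrt n\).  By Bernoulli's inequality and
  \(\sum_{\nu=3,5,\dotsc}1/(\nu^2-1)=1/4\), we obtain
  \[
    \sum_{\nu=3,5,\dotsc}\Bigl|\frac{s_1}{s_\nu}\Bigr|^{m+1}
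    \leq\frac1{2(m+1)\sin^2\phi}
    \leq\frac{n+1}{2(m+1)}.
  \]

  Put \(U=2\,n!\,|s_1|^{-n-1}\).  Since \((n+1)\phi=j\pi\), the case \(m=n\)
  gives \((-1)^jF_{k^n}(t_j)\geq U/2\).  For \(m=n-h\) with \(1\leq h<n\), we
  use
  \[
    1+\frac{n+1}{2(m+1)}\leq2^h,
    \qquad
    \frac{m!}{n!}\leq\Bigl(\frac en\Bigr)^h.
  \]
  These give \(|F_{k^{n-h}}(t_j)|\leq U(2e|s_1|/n)^h\leq UK^{-h}\).  Hence
  \[
    (-1)^jF_p(t_j)\geq ZU\Bigl(\frac12-\sum_{h\geq1}|c_h|K^{-h}\Bigr)>0
  \]
  by Lemma~\ref{lem:estimates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Let \(a\) and \(a^*\) be the least positive integers with \(p(a)\neq0\) and
  \(p^*(a^*)\neq0\).  Both are at most \(K+1<J\) by
  Lemma~\ref{lem:estimates}(3), and \(a\leq2\) by \eqref{eq:GR}.  By
  \eqref{eq:reciprocity}, the polynomial \(A_\omega\) has degree \(n-a^*\).  It
  vanishes to order \(a-1\) at the origin, so it has \(n+1-a-a^*\) other zeros.

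  For \(1\leq j\leq J\), put \(t_j=-\tau_j\) and \(t_{n+1-j}=-1/\tau_j\).
  Since \(\pi\cot\phi_{J+1}<(n+1)/(J+1)\leq n/J\), we have
  \(0>t_1>t_2>\dotsb>t_n\).  Lemmas~\ref{lem:ends} and~\ref{lem:center},
  together with \eqref{eq:reciprocity}, show that \(F_p(t_j)\) has sign
  \((-1)^j\) for \(a\leq j\leq n+1-a^*\).  This gives \(n+1-a-a^*\) distinct
  negative zeros of \(A_\omega\), and completes the proof.
\end{proof}

\section{Sharpness of the hypotheses}
\label{sec:sharp}

Suppose that the numerator \(A=\sum_ja_jt^j\) of \(p\) has nonnegative
coefficients and only real zeros.  We use two standard consequences.  First,
the sequence \((p(k))_{k\geq1}\) is log-concave, since it is a convolution of
log-concave sequences without internal zeros.  Second, if
\(A=a_0\prod_i(1+x_it)\) with \(a_0>0\), then the Cauchy--Schwarz inequality
\((\sum x_i^2)^2\leq\sum x_i\sum x_i^3\) becomes
\begin{equation}
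  a_1^2a_2+3a_0a_1a_3\geq4a_0a_2^2.
  \label{eq:necessary}
\end{equation}

\subsection{Weighted fixed points}

The next theorem shows that Theorem~\ref{thm:general} is false for \(y=4/3\).

\begin{theorem}
  \label{thm:fix}
  Fix \(y\geq0\).  For all sufficiently large \(n\), the polynomial
  \[
    \sum_{\pi\in\mathfrak S_n}y^{\fix(\pi)}t^{\des(\pi)}
  \]
  is real-rooted if \(y<4/3\), and it has nonreal zeros if \(y\geq4/3\).
\end{theorem}

\begin{proof}
  For \(y<4/3\), we apply Theorem~\ref{thm:general}(a) with parameter
  \(\max(1,y)\).  Let \(y\geq4/3\).  By \eqref{eq:GR}, our polynomial is the
  numerator of
  \[
    p_n(k)=[x^n]\frac{(1-x)^k}{(1-kx)(1-yx)^k}.
  \]
  We have \(p_n(1)=y^n\), and the dominant pole gives
  \(p_n(k)^{1/n}\to\max(k,y)\) for each integer \(k\geq2\).  If \(4/3<y<2\),
  this limit violates log-concavity at \(k=2\).  If \(y\geq2\), it does so at
  \(k=\lfloor y\rfloor\).

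  For \(y=4/3\), the pole at \(x=1/k\) gives
  \(p_n(k)\sim k^n\bigl((k-1)/(k-y)\bigr)^k\) for \(k\geq2\).  Thus
  \[
    a_0=(4/3)^n,\qquad
    a_1\sim\tfrac94\,2^n,\qquad
    a_2\sim\tfrac{216}{125}\,3^n,\qquad
    a_3=O(4^n).
  \]
  The left side of \eqref{eq:necessary} divided by the right side tends to
  \(375/512<1\).  This completes the proof.
\end{proof}

\subsection{Small sizes and many cycles}

The set consisting of the identity and the \(13\)-cycles in
\(\mathfrak S_{13}\) has descent polynomial
\[
  1+630t+113820t^2+3502590t^3+\dotsb.
\]
Here the left side of \eqref{eq:necessary} is \(51795053100\), and the right
side is \(51819969600\).  The polynomial is therefore not real-rooted, and
\(n_0(1)\geq14\).

Some bound on the number of cycles is needed in
Theorem~\ref{thm:general}(b), and no bound of the form \(cn\) with \(c>0\)
suffices.  To see this, fix \(i\geq2\) and take \(\lambda=(i^m)\), which has
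\(n/i\) parts.  For a fixed integer \(k\geq2\), equation~\eqref{eq:GR} shows
that \(p_\lambda(k)\) is a polynomial in \(m\) of degree \(M_i(k)-1\).  Since
\(M_i(2)+M_i(4)>2M_i(3)\), we have
\(p_\lambda(2)p_\lambda(4)>p_\lambda(3)^2\) for large \(m\).  The descent
polynomial of this class then has nonreal zeros.

\end{document}
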